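\documentclass[autoref]{lipics-v2021}
\usepackage{amsmath,amssymb}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\defparaproblem}[4]{\vspace{2mm}\noindent\fbox{\begin{minipage}{0.96\textwidth}
#1\\ \textbf{Input:} #2\\ \textbf{Parameter:} #3\\ \textbf{Question:} #4\end{minipage}}\vspace{2mm}}
\title{A Toda Theorem for Problems on Tree-structured Graphs}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\hideLIPIcs

\begin{document}
\nolinenumbers
\maketitle

\begin{abstract}
We prove a parameterized analogue of Toda's theorem for width parameters. Every problem in AW[$*$], and so every problem in the W- and A-hierarchies, reduces deterministically to counting list colourings parameterized by treedepth. With treewidth as parameter, where the decision problem is XALP-complete, the same holds for AW[SAT] and for model checking of $k$-variable first-order formulas with $O(\log n/\log\log n)$ nested negations. For counting solutions of {\sc Binary CSP}, the reduction produces instances of treewidth at most $k+4$. Hence any improvement in the time or space used by dynamic programming for counting carries over to these problems with many alternations.

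We also show that {\sc List Colouring} parameterized by tree-partition-width is W[1]-complete under Turing reductions. These results address two questions of Bodlaender, Groenland, Jacob, Pilipczuk and Pilipczuk.
\end{abstract}

\section{Introduction}
Completeness for a class tells us most when we know what else the class contains. Many problems that are solved by dynamic programming over a graph decomposition are complete for one of three classes: XNLP for pathwidth~\cite{EST15,BGNS21}, XALP for treewidth~\cite{BGJPP22}, and XSLP for treedepth~\cite{BGP23}. When Bodlaender, Groenland, Jacob, Pilipczuk and Pilipczuk~\cite{BGJPP22} introduced XALP, they asked how it relates to the A- and AW-hierarchies, which measure alternation in parameterized complexity.

For decision problems, neither side should be expected to contain the other (Proposition~\ref{prop:decision}). The usual dynamic programming algorithms also \emph{count} solutions, however, and in this paper we show that counting subsumes both the A-hierarchy and AW[SAT]. We give deterministic fpt Turing reductions from the following problems to counting list colourings:
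\begin{itemize}
\item every problem in AW[$*$], with treedepth as the parameter of the counting problem;
\item every problem in AW[SAT], and model checking of $k$-variable first-order formulas with $f(k)+O(\log n/\log\log n)$ nested negations, with treewidth as the parameter;
\item model checking of path-shaped $k$-variable formulas with $f(k)$ nested negations, with pathwidth as the parameter.
\end{itemize}
Without any negation, the model checking problems in the last two items are already XALP-hard and XNLP-hard, respectively. Nested negations build an alternation hierarchy on top of these classes, much as the polynomial hierarchy is built on top of NP. All three items follow from one reduction (Theorem~\ref{thm:main}).

The reduction almost preserves width, which has further consequences. Suppose that {\sc \#SAT} can be solved in time $2^{\gamma w}$ times a polynomial on formulas of treewidth $w$. Then quantified Boolean formulas with $n$ variables and $o(n/\log n)$ quantifier blocks can be evaluated in time $2^{(\gamma+o(1))n}$ times a polynomial. Lampis and Vasilakis~\cite{LV26} derive exponential lower bounds in terms of pathwidth from the hardness of formula satisfiability. For counting by treewidth, the hardness of the more general quantified problem is thus enough. A similar transfer holds for space.

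A second question in~\cite{BGJPP22} concerns {\sc List Colouring} parameterized by tree-partition-width, which was known to be W[1]-hard and in XL~\cite{BGJ22}. We show that it is W[1]-complete under fpt Turing reductions. With the vertex cover number as parameter, the same argument gives W[1]-completeness under many-one reductions; this case was left open in~\cite{BGP23}.

\subparagraph*{Toda's theorem and earlier work}
Toda~\cite{Toda91} proved that the polynomial hierarchy is contained in $\mathrm{P}^{\#\mathrm{P}}$. The search for a parameterized analogue goes back to Flum and Grohe~\cite{FG04}; see also the survey~\cite{DT11}. A parameterized Valiant--Vazirani theorem is known~\cite{MM13}. The next step in Toda's proof multiplies many independent sums, and this uses more than $f(k)\log n$ non-deterministic bits. On a tree-structured graph, independent sums can be placed on different branches, where they cost no additional width.

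The algebraic tools in our proof are classical. Replacing a disjunction by a few parities is due to Razborov and Smolensky~\cite{Raz87,Smo87}, and Allender~\cite{All89} applied this to obtain a circuit version of Toda's theorem. The closest work that we know is that of Allender, G\'al and Mertz~\cite{AGM17}, who simulate unbounded fan-in Boolean circuits by arithmetic circuits with products of logarithmic fan-in. We also use the small-bias sets of~\cite{AGHP92} and modulus-amplifying polynomials~\cite{Toda91,BT94}. What we add is a way to combine these tools within width $k+O(1)$ and without randomness: the counting oracle selects the parities, one subformula at a time.

\subparagraph*{What is not proved}
The two main open problems about these classes are the Slice-wise Polynomial Space Conjecture~\cite{PW18,BGJPP22} and whether XNLP equals XALP. Our results fall short of settling either. They also leave open the stronger forms of Toda's theorem with an oracle from \#W[1] or \#W[P].

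\subparagraph*{Paper overview}
Section~\ref{sec:def} contains the definitions. Section~\ref{sec:expr} introduces sum-product expressions and turns them into instances of {\sc Binary CSP}. The main reduction is in Section~\ref{sec:main}, and its consequences are in Section~\ref{sec:cons}. Section~\ref{sec:tpw}, on tree-partition-width, can be read independently. Section~\ref{sec:concl} lists open problems.

\section{Definitions}\label{sec:def}
We refer to~\cite{FG06} for the standard notions of parameterized complexity. We write $[m]=\{1,\dots,m\}$, and $n$ denotes the input size unless stated otherwise.

\subsection{Graphs, problems and classes}
Tree and path decompositions are defined as usual. An \emph{elimination forest} of a graph is a rooted forest on its vertex set in which every edge of the graph joins a vertex to one of its ancestors. The \emph{treedepth} is the least depth of such a forest. When a width measure is the parameter, a corresponding decomposition is part of the input.

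An instance of {\sc Binary CSP} is a graph with a finite set $C(v)$ of colours for each vertex $v$ and a set of allowed colour pairs for each edge. A \emph{solution} gives each vertex $v$ a colour from $C(v)$ so that each edge receives an allowed pair. {\sc List Colouring} is the special case in which a pair is allowed exactly when its two colours differ. The problems {\sc \#Binary CSP} and {\sc \#List Colouring} ask for the number of solutions. Both decision problems are XALP-complete with treewidth as parameter~\cite{BGJPP22} and XNLP-complete with pathwidth as parameter~\cite{BGNS21}.

An \emph{fpt Turing reduction} is a deterministic oracle algorithm that runs in time $f(k)n^{O(1)}$ and only asks queries with parameter at most $f(k)$, for a computable function $f$.

\subsection{First-order formulas}
A \emph{structure} $\A$ consists of a finite universe $A$ and finitely many relations on $A$, each given as a list of tuples. Its size is $\|\A\|$. We treat equality as one of the relations and assume that $|A|\ge 2$. Formulas are built from atoms using binary $\wedge$ and $\vee$, negation, and $\exists$. A block $\forall\bar x\,\psi$ is written as $\neg\exists\bar x\,\neg\psi$.

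A \emph{$k$-variable formula} uses at most $k$ variable symbols, each of which may be quantified many times. Its length $|\varphi|$ need not be bounded in terms of $k$. Its \emph{height} is the height of its syntax tree. Its \emph{negation depth} is the largest number of negations on a path from the root to a leaf. It is \emph{linear} if every $\wedge$ and every $\vee$ has an atom as one of its operands.

\defparaproblem{\textsc{Bounded-Variable Model Checking}}{A structure $\A$ and a $k$-variable sentence $\varphi$.}{$k$.}{Is $\varphi$ true in $\A$?}

An instance of {\sc Binary CSP} of treewidth $k-1$ can be written as a $k$-variable sentence without negations~\cite{KV00}, and a path decomposition gives a linear sentence. This accounts for the XALP- and XNLP-hardness mentioned in the introduction. Model checking with $|\varphi|$ as parameter is complete for AW[$*$]~\cite{DFT96}, a class that contains W[$t$] and A[$t$] for all $t$.

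\section{From sums of products to Binary CSP}\label{sec:expr}
Fix a set $A$ with $|A|\geq 2$ and an integer $k\ge1$, and put
\[
m=\lfloor \log_{4/3}|A|^k\rfloor+1=O(k\log|A|).
\]
Then $(3/4)^m|A|^k<1$, and in particular $|A|^k<2^m$.

Each variable in this section is either \emph{main}, with range $A$, or \emph{auxiliary}, with an explicitly given non-empty finite range. An \emph{expression} is a rooted tree with four kinds of nodes:
\begin{itemize}
\item a \emph{table} $T(y_1,\dots,y_r)$, which is a leaf holding a list of distinct tuples; its value is $1$ if $(y_1,\dots,y_r)$ is listed and $0$ otherwise;
\item a \emph{product} $E_1\cdots E_r$ of one or more expressions;
\item an \emph{addition} $E_1+E_2$;
\item a \emph{summation} $\sum_y E$ over the range of a variable $y$, which binds $y$.
\end{itemize}
Values are non-negative integers. The constant $1$ and the indicator $[y=j]$ are tables. Different summation nodes bind different variables, so we rename bound variables whenever we copy an expression.

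For a node $t$, let $\var(t)$ consist of the free variables of the subexpression at $t$ and the variable bound at $t$, if there is one. An expression is \emph{narrow} if each set $\var(t)$ contains at most $k$ main variables and at most three auxiliary variables.

\begin{lemma}\label{lem:csp}
Given a narrow expression $E$ without free variables, we can construct in polynomial time an instance of {\sc Binary CSP} whose number of solutions is the value of $E$. The instance has the following decompositions.
\begin{enumerate}
\item A tree decomposition whose tree is $E$. Each bag consists of at most $k$ vertices with colour set $A$ and at most five other vertices.
\item An elimination forest of depth $O(h+1)$, where $h$ is the height of $E$.
\end{enumerate}
The number of colours of each of the other vertices is at most two more than the largest size of an auxiliary range or a table.
\end{lemma}
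\begin{proof}
We take a vertex for each variable, with its range as colour set, and a vertex $u_t$ for each node $t$. The vertex $u_t$ has a colour $0$, meaning that $t$ is switched off. Its other colours are the listed tuples if $t$ is a table, the numbers $1$ and $2$ if $t$ is an addition, and the number $1$ otherwise. At the root we delete the colour $0$. The constraints are as follows.
\begin{itemize}
\item If $s$ is a child of a product or a summation $t$, then $u_s\ne0$ if and only if $u_t\ne0$.
\item If $s$ is the $j$th child of an addition $t$, then $u_s\neq0$ if and only if $u_t=j$.
\item If $t$ binds $y$ and $u_t=0$, then $y$ equals the first element of its range.
\item If $t$ is a table $T(y_1,\dots,y_r)$ and $u_t=(b_1,\dots,b_r)$, then $y_j=b_j$. This is one binary constraint for each $j$.
\end{itemize}
Fix a node $t$ and values for the free variables of its subexpression. Consider the colourings of the vertices $u_s$ and the bound variables in that subexpression that satisfy all constraints inside it. If $t$ is not the root, exactly one of them has $u_t=0$, since then all descendants are switched off and all bound variables are fixed.

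The number of those with $u_t\ne0$ is the value of the subexpression, by induction. At a table, the colour is forced and exists exactly when the tuple is listed. At a product, the children are coloured independently. At an addition, one child is switched on and the other contributes a factor $1$. At a summation, each value of the bound variable is counted once. At the root this gives the claimed number of solutions.

Let the bag of $t$ consist of $\var(t)$, the vertex $u_t$, and the vertex $u_p$ for the parent $p$ of $t$. Every constraint lies in a bag. A variable occurs exactly in the bag of its summation node and in the bags on the paths from there to the tables that use it. So this is a tree decomposition. For the elimination forest, replace each node $t$ by $u_t$, followed by the variable bound at $t$ if there is one.
\end{proof}

We will compute with parities. The next lemma recovers exact counts from them.

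\begin{lemma}\label{lem:odd}
Let $P(\bar x)$ be a narrow expression whose free variables $\bar x$ are all main. The number of tuples $\bar a$ for which $P(\bar a)$ is odd can be computed in polynomial time from the values of the narrow expressions
\[
\sum_{\bar x}P(\bar x)^j,\qquad j\in[2m-1].
\]
Here $P^j$ is a product of $j$ copies of $P$.
\end{lemma}
\begin{proof}
We use the modulus-amplifying polynomial (see~\cite{BT94})
\[
Q(z)=\sum_{j=m}^{2m-1}\binom{2m-1}{j}z^j(1-z)^{2m-1-j}.
\]
It is divisible by $z^m$ in $\mathbb Z[z]$. By the binomial theorem, $1-Q(z)$ is the corresponding sum over $0\le j<m$, so it is divisible by $(1-z)^m$. Thus, modulo $2^m$, the value $Q(z)$ is $0$ for even $z$ and $1$ for odd $z$.

The required number is at most $|A|^k<2^m$. It is therefore the remainder of $\sum_{\bar a}Q(P(\bar a))$ modulo $2^m$. Since $Q$ has degree at most $2m-1$ and no constant term, this sum is a known integer combination of the given values.
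\end{proof}

\section{Replacing alternation by counting}\label{sec:main}
We now prove the main result.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm with an oracle for {\sc \#Binary CSP} that, given a structure $\A$ and a $k$-variable formula $\varphi$ of negation depth $\nu$, counts the assignments to the free variables of $\varphi$ that satisfy $\varphi$ in $\A$. It runs in time
\[
(\|\A\|+|\varphi|+k)^{O(1)}\cdot m^{O(\nu)},\qquad\text{where } m=O(k\log|A|).
\]
Each query comes with the following decompositions.
\begin{enumerate}
\item\label{it:tw} A tree decomposition of width at most $k+4$. Each bag consists of at most $k$ vertices with colour set $A$ and at most five vertices with $(\|\A\|+k)^{O(1)}$ colours.
\item\label{it:td} An elimination forest of depth $O(k+h)$, where $h$ is the height of $\varphi$.
\item\label{it:pw} If $\varphi$ is linear, a path decomposition of width $O(k(\nu+1))$.
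\end{enumerate}
\end{theorem}

The plan is to represent the truth value of each subformula by a vector in $\F_2^m$, which is non-zero exactly when the subformula holds. Conjunction, disjunction and existential quantification make the vector longer, and we use the oracle to shorten it again. Only negation needs more than one copy of an expression.

Formally, an expression $F(\bar x,\bar y)$ \emph{detects} a formula $\psi(\bar x)$ if, for every $\bar a$,
\[
\A\models\psi(\bar a)\quad\Longleftrightarrow\quad F(\bar a,\bar b)\text{ is odd for at least one value $\bar b$ of $\bar y$}.
\]
A \emph{detector} for $\psi$ is a narrow expression $E(\bar x,i)$ that detects $\psi$, where $i$ is an auxiliary variable with range $[m]$.

\subsection{Shortening vectors}
The following construction is from~\cite{AGHP92}; we include its short proof.

\begin{lemma}\label{lem:hit}
Given $M$, we can list in time $M^{O(1)}$ a family $\mathcal H$ of vectors in $\F_2^M$ such that every non-zero $v\in\F_2^M$ satisfies $\langle g,v\rangle=1$ for at least a quarter of the members $g$ of $\mathcal H$.
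\end{lemma}
\begin{proof}
Let $s=\lceil\log_2M\rceil+1$. Construct the field $\F_{2^s}$ by exhaustive search for an irreducible polynomial, and identify it with $\F_2^s$. For each pair $\alpha,\beta\in\F_{2^s}$, include the vector $g$ with $g_j=\langle\alpha^j,\beta\rangle$ for $0\le j<M$. Then $\langle g,v\rangle=\langle p(\alpha),\beta\rangle$, where $p(z)=\sum_jv_jz^j$. If $v\neq0$, then $p$ has fewer than $M\le2^{s-1}$ roots. For each $\alpha$ that is not a root, half of the choices of $\beta$ give inner product~$1$.
\end{proof}

\begin{lemma}\label{lem:short}
Let $F(\bar x,y,y')$ be a narrow expression that detects $\psi(\bar x)$, and suppose that at most $k$ of the variables $\bar x,y,y'$ are main. With an oracle for {\sc \#Binary CSP}, we can find a table $H$ such that
\begin{equation}\label{eq:short}
E(\bar x,i)=\sum_y\sum_{y'}H(i,y,y')\cdot F(\bar x,y,y')
\end{equation}
is a detector for $\psi$. The time is polynomial in $m$, the size of $F$, and the sizes of the ranges.
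\end{lemma}
\begin{proof}
Let $M$ be the number of values of the pair $(y,y')$. For each $\bar a$, let $v(\bar a)\in\F_2^M$ list the parities of the numbers $F(\bar a,b,b')$. Then $v(\bar a)\ne0$ exactly when $\psi(\bar a)$ holds. We choose vectors $g_1,\dots,g_m$ one by one from the family $\mathcal H$ of Lemma~\ref{lem:hit}. After $r$ choices, let
\[
U_r=\{\bar a : v(\bar a)\neq0\text{ and }\langle g_j,v(\bar a)\rangle=0\text{ for all }j\le r\}.
\]
By averaging, some choice of $g_r\in\mathcal H$ gives $|U_r|\le\frac34|U_{r-1}|$.

To find such a choice, view vectors as tables on $(y,y')$, and form for each candidate $g_r$ the narrow expression
\begin{equation}\label{eq:test}
P(\bar x)=1+\prod_{j=1}^{r}\Bigl(1+\sum_y\sum_{y'}g_j(y,y')\cdot F(\bar x,y,y')\Bigr).
\end{equation}
The product is even exactly when $\langle g_j,v(\bar a)\rangle=1$ for some $j\le r$. Hence $P(\bar a)$ is odd for exactly $|U_0|-|U_r|$ tuples $\bar a$. We compute this number using Lemmas~\ref{lem:odd} and~\ref{lem:csp}, and we keep a candidate that maximises it.

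In the end $|U_m|\le(3/4)^m|A|^k<1$. Put $H(i,y,y')=g_i(y,y')$. The parity of $E(\bar a,i)$ is then $\langle g_i,v(\bar a)\rangle$. It is $0$ for all $i$ if $v(\bar a)=0$. Otherwise it is $1$ for some $i$, because $U_m$ is empty. The new nodes involve at most the three auxiliary variables $i,y,y'$, so $E$ is narrow.
\end{proof}

\subsection{The reduction}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
We construct a detector $E_\psi$ for each subformula $\psi$ of $\varphi$, working upwards in the syntax tree. The free variables of $\psi$ are the free main variables of $E_\psi$.

\smallskip\noindent\textbf{Atoms.}
If $\psi$ is an atom, let $T(\bar x)$ list its satisfying assignments, and put $E_\psi(\bar x,i)=T(\bar x)\cdot[i=1]$.

\smallskip\noindent\textbf{Conjunction, disjunction and quantification.}
Let $y'$ have range $[m]$. We define $F$ as follows.
\begin{itemize}
\item For $\psi=\psi_1\wedge\psi_2$, let $y$ have range $[m]$ and put $F=E_{\psi_1}(\bar x,y)\cdot E_{\psi_2}(\bar x,y')$.
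\item For $\psi=\psi_1\vee\psi_2$, let $y$ have range $[2]$ and put $F=[y=1]\cdot E_{\psi_1}(\bar x,y')+[y=2]\cdot E_{\psi_2}(\bar x,y')$.
\item For $\psi=\exists z\,\psi_1$, let $y$ be the main variable $z$ and put $F=E_{\psi_1}(\bar x,z,y')$.
\end{itemize}
In each case $F$ detects $\psi$. In the last case $z$ is not free in $\psi$, so $\bar x$ and $z$ together are at most $k$ variables. Lemma~\ref{lem:short} now gives $E_\psi$.

\smallskip\noindent\textbf{Negation.}
For a formula $\chi$ that already has a detector, let
\[
N_\chi(\bar x)=\prod_{j=1}^m\Bigl(1+\sum_y[y=j]\cdot E_\chi(\bar x,y)\Bigr).
\]
This is odd exactly when all $E_\chi(\bar a,j)$ are even, that is, when $\chi(\bar a)$ is false. For $\psi=\neg\chi$ we put $E_\psi(\bar x,i)=[i=1]\cdot N_\chi(\bar x)$, written with a single product node.

\smallskip\noindent\textbf{Output.}
The satisfying assignments of $\varphi$ are the tuples on which $P=1+N_\varphi$ is odd. We count them using Lemmas~\ref{lem:odd} and~\ref{lem:csp}.

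\smallskip\noindent\textbf{Running time.}
A detector for an atom has three nodes. A conjunction, disjunction or quantifier adds at most nine nodes to the detectors of its operands. A negation turns a detector with $S$ nodes into one with $2+m(S+5)$ nodes. By induction, $E_\psi$ has at most $9|\psi|m^{\nu}$ nodes.

Each table either comes from an atom or has at most $m^2\max(m,|A|)$ tuples, and each auxiliary range has size at most $m$. We apply Lemma~\ref{lem:short} at most $|\varphi|$ times, which gives the stated running time.

\smallskip\noindent\textbf{Decompositions.}
Every query comes from a narrow expression $\sum_{\bar x}P^j$, where $P$ is given by~\eqref{eq:test} or equals $1+N_\varphi$. So item~\ref{it:tw} follows from Lemma~\ref{lem:csp}. Each step of the construction adds at most five to the height of a detector. A query expression therefore has height $O(k+h)$, and item~\ref{it:td} follows from Lemma~\ref{lem:csp} as well.

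For item~\ref{it:pw} we use a simple fact. If deleting a path from a tree leaves components of pathwidth at most $p$, then the tree has pathwidth at most $p+2$. Indeed, walk along the path, and add each path node to all bags of the components attached to it.

Let $\psi$ be linear. In $E_\psi$, follow the path from the root that enters a non-atomic operand whenever there is one. Stop at the product node of the first negation $\neg\chi$, or at a leaf. Each component left after deleting this path either has constant size or is a copy of $E_\chi$ with five more nodes. By induction on the negation depth, $E_\psi$ has pathwidth $O(\nu+1)$ as a tree.

A constant number of further applications of the fact gives the same bound for the query expressions. In such a path decomposition, replace every node by its bag from Lemma~\ref{lem:csp}. The result is a path decomposition of the query of width $O(k(\nu+1))$.
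\end{proof}

\section{Consequences}\label{sec:cons}

\subsection{Counting list colourings}
The usual reduction from {\sc Binary CSP} to {\sc List Colouring}~\cite{FFLRSST11,BGJPP22} does not preserve the number of solutions. Pendant vertices repair this.

\begin{lemma}\label{lem:list}
{\sc \#Binary CSP} reduces in polynomial time to {\sc \#List Colouring}. The reduction increases each of treewidth, pathwidth and treedepth by at most one.
\end{lemma}
\begin{proof}
We may assume that the sets $C(v)$ are non-empty and pairwise disjoint. Let $*$ be a new colour. Keep all vertices with their lists and delete all edges. For each original edge $uv$ and each forbidden pair $(a,b)$ on it, add
\begin{itemize}
\item a vertex with list $\{a,b\}$, adjacent to $u$ and $v$;
\item for each $a'\in C(u)\setminus\{a\}$, a vertex with list $\{a',*\}$, adjacent to $u$;
\item for each $b'\in C(v)\setminus\{b\}$, a vertex with list $\{b',*\}$, adjacent to $v$.
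\end{itemize}
Fix colours for the original vertices. Let $\sigma\in\{0,1,2\}$ count how many of the statements `$u$ has colour $a$' and `$v$ has colour $b$' hold. The vertices added for $(a,b)$ can be coloured in
\[
(2-\sigma)\cdot2^{\sigma}\cdot2^{|C(u)|+|C(v)|-4}
\]
ways. This is $0$ for $\sigma=2$, and it is $2^{|C(u)|+|C(v)|-3}$ for both other values of $\sigma$. The number of list colourings is thus the number of solutions times a known power of two.

The new vertices form an independent set. The neighbours of each new vertex lie in a common bag and on a common branch of the elimination forest. So each new vertex can be added to its own copy of that bag, or as a leaf of that branch.
\end{proof}

\subsection{The A- and AW-hierarchies}
\begin{theorem}\label{thm:toda}
Let $f$ be a computable function and $c$ a constant. There are fpt Turing reductions
\begin{enumerate}
\item from every problem in {\rm AW[$*$]} to {\sc \#List Colouring} parameterized by treedepth;
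\item from {\sc Bounded-Variable Model Checking} for formulas of negation depth at most $f(k)+c\log n/\log\log n$, and from every problem in {\rm AW[SAT]}, to {\sc \#List Colouring} parameterized by treewidth;
\item from {\sc Bounded-Variable Model Checking} for linear formulas of negation depth at most $f(k)$ to {\sc \#List Colouring} parameterized by pathwidth.
\end{enumerate}
\end{theorem}
\begin{proof}
We apply Theorem~\ref{thm:main} and Lemma~\ref{lem:list}. First we check that the factor $m^{O(\nu)}$ is acceptable when $\nu\le f(k)+c\log n/\log\log n$. If $k>\log n$, then $n$ is bounded in terms of $k$. Otherwise $m=O(\log^2n)$, and the factor is at most $n^{O(c)}(\log n)^{O(f(k))}$. This is at most $g(k)n^{O(1)}$ for a computable function $g$.

The claims about {\sc Bounded-Variable Model Checking} now follow from items~\ref{it:tw} and~\ref{it:pw} of Theorem~\ref{thm:main}. For AW[$*$], take model checking with parameter $|\varphi|$. The number of variables, the negation depth and the height are all at most $|\varphi|$, so item~\ref{it:td} applies.

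It remains to treat AW[SAT], which is defined by the following problem~\cite{ADF95,FG06}. We are given a propositional formula $\alpha$, a partition $X_1,\dots,X_\ell$ of its variables, and positive integers $k_1,\dots,k_\ell$ whose sum $k$ is the parameter. Two players alternately choose a set of $k_j$ variables of $X_j$ to be true, for $j=1,\dots,\ell$. The question is whether the first player can ensure that $\alpha$ is satisfied.

Let the universe be the set of propositional variables. Take unary relations for the sets $X_j$ and for all singletons, and a binary relation for inequality. Represent the $j$th move by a block of $k_j$ first-order variables, with its quantifiers restricted to distinct elements of $X_j$. Put $\alpha$ in negation normal form. Replace each propositional variable $X\in X_j$ by the disjunction stating that some variable of the $j$th block equals $X$. This gives a $k$-variable sentence of polynomial length and negation depth at most $2\ell+1\le2k+1$.
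\end{proof}

Theorem~\ref{thm:main} counts answers as well as deciding sentences. So the first item also holds for counting the answers to first-order queries, which includes the \#A[2]-hard problems studied by Dell, Roth and Wellnitz~\cite{DRW19}.

The next observation explains why counting is needed. Recall that the Slice-wise Polynomial Space Conjecture says that no XNLP-hard problem can be solved simultaneously in time $n^{f(k)}$ and space $f(k)n^{O(1)}$.

\begin{proposition}\label{prop:decision}
If {\rm A[2]} is contained in {\rm XALP}, then {\rm co-W[1]} is contained in {\rm para-NP}. If {\rm XNLP} is contained in {\rm AW[P]}, then the Slice-wise Polynomial Space Conjecture is false.
\end{proposition}
\begin{proof}
The class A[2] contains co-W[1], and the machines that define XALP are non-deterministic and run in time $f(k)n^{O(1)}$. This gives the first claim. For the second, depth-first search through all moves of the defining game solves any problem in AW[P] in time $n^{f(k)}$ and space $f(k)n^{O(1)}$.
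\end{proof}

\subsection{Time and space}
\begin{corollary}\label{cor:space}
Suppose that {\sc \#List Colouring} parameterized by treewidth is fixed-parameter tractable, or that it can be solved in time $n^{f(k)}$ and space $f(k)n^{O(1)}$ for some computable $f$. Then the same is true of each problem in the second item of Theorem~\ref{thm:toda}.
\end{corollary}
\begin{proof}
The reductions use at most $g(k)n^{O(1)}$ time and space for some computable $g$. Their queries have size at most $g(k)n^{O(1)}$ and parameter at most $g(k)$. We answer the queries one at a time with the assumed algorithm.
\end{proof}

\begin{corollary}\label{cor:qbf}
Let $\gamma>0$. Suppose that {\sc \#SAT} can be solved in time $2^{\gamma w}s^{O(1)}$ on CNF formulas of size $s$ given with a tree decomposition of width $w$ of their primal graph. Then quantified Boolean formulas with $n\geq2$ variables, $q\ge1$ quantifier blocks and an arbitrary propositional formula of size $s$ as matrix can be evaluated in time $2^{\gamma n}s^{O(1)}n^{O(q)}$.
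\end{corollary}
\begin{proof}
View the input as an $n$-variable sentence over the universe $\{0,1\}$, with a unary relation for each of the two values. With the matrix in negation normal form, the negation depth is $O(q)$, and $m=O(n)$. Theorem~\ref{thm:main} runs in time $s^{O(1)}n^{O(q)}$. Each bag of a query has at most $n$ vertices with two colours and at most five vertices with $n^{O(1)}$ colours.

Encode colours in binary, and add one clause for each unused code and for each forbidden pair. This preserves the number of solutions. It yields a CNF formula of polynomially larger size, with a tree decomposition of width $n+O(\log n)$.
\end{proof}

\section{List Colouring and tree-partition-width}\label{sec:tpw}
A \emph{tree-partition} of $G$ partitions its vertices into bags $B_t$, indexed by the nodes of a tree, so that each edge lies inside one bag or joins the bags of two adjacent nodes. Its width is the largest size of a bag. We reduce {\sc List Colouring} to many instances of the following problem.

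\defparaproblem{\textsc{Forbidden Assignments}}{Variables $v_1,\dots,v_k$ with finite domains, and a list of forbidden partial assignments.}{$k$.}{Is there a full assignment that extends none of the forbidden ones?}

A forbidden assignment may involve up to $k$ variables. The next lemma is a form of the result $\mathrm{W}^*[1]=\mathrm{W}[1]$ of Downey, Fellows and Taylor~\cite{DFT96}. We give a direct proof.

\begin{lemma}\label{lem:nogood}
{\sc Forbidden Assignments} is in {\rm W[1]}.
\end{lemma}
\begin{proof}
If the empty assignment is forbidden, we reject. For a non-empty $S\subseteq[k]$, let $P_S$ consist of the restrictions to $S$ of those forbidden assignments that are defined on all of $S$. Let $P_\emptyset$ contain just the empty assignment. We build an instance of {\sc Binary CSP} with the vertices $v_1,\dots,v_k$ and one more vertex $w_S$ for each non-empty $S$.

Let $j=\max S$ and $S'=S\setminus\{j\}$. The colours of $w_S$ are pairs $(p,a)$, where $p\in P_{S'}\cup\{\bot\}$ and $a$ is a value of $v_j$. The \emph{result} of $(p,a)$ is the extension of $p$ by $v_j\mapsto a$, provided that $p\ne\bot$ and this extension lies in $P_S$. Otherwise the result is $\bot$. We require that $a$ is the colour of $v_j$. We also require that $p$ is the result of the colour of $w_{S'}$, or the empty assignment if $S'=\emptyset$.

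An assignment $c$ to $v_1,\dots,v_k$ determines all other colours. Note that $c|_S\in P_S$ implies $c|_{S'}\in P_{S'}$. By induction, the result at $w_S$ is therefore $c|_S$ if $c|_S\in P_S$, and $\bot$ otherwise. Deleting all colours whose result is forbidden gives an equivalent instance. It has $k+2^k-1$ vertices and polynomially many colours per vertex, so it is an instance of {\sc Multicolour Clique} with bounded parameter.
\end{proof}

\begin{theorem}\label{thm:tpw}
{\sc List Colouring} is {\rm W[1]}-complete under fpt Turing reductions with tree-partition-width as parameter. It is {\rm W[1]}-complete under fpt many-one reductions with the vertex cover number as parameter.
\end{theorem}
\begin{proof}
Hardness is known~\cite{FFLRSST11,BGJ22}. It also follows by applying the construction of Lemma~\ref{lem:list} to {\sc Multicolour Clique}, viewed as {\sc Binary CSP} on $k$ vertices. These $k$ vertices form a vertex cover of the resulting graph. Putting them in one bag, with singleton bags around it, gives a tree-partition of width $k$.

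\smallskip\noindent\textbf{Tree-partition-width.}
Root the given tree-partition of width $k$. Let $\mathcal F_t$ be the set of colourings of $B_t$ that extend to a list colouring of all bags in the subtree of $t$. We view a colouring as a set of pairs (vertex, colour), and say that it \emph{avoids} a set of pairs if it is disjoint from that set.

Working upwards, we compute a family $\mathcal R_t\subseteq\mathcal F_t$ of size at most $(k+1)^{k^2}$ with the following property. Whenever a set of at most $k^2$ pairs is avoided by a member of $\mathcal F_t$, it is avoided by a member of $\mathcal R_t$. The answer is yes exactly when the family at the root is non-empty.

Suppose that $\mathcal R_s$ is known for all children $s$ of $t$. A proper list colouring $c$ of $B_t$ extends to the subtree of $s$ exactly when some member of $\mathcal F_s$ avoids
\[
\{(v,c(u)) : u\in B_t,\ v\in B_s,\ uv\in E(G)\}.
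\]
This set has at most $k^2$ pairs, so it suffices to consider members of $\mathcal R_s$. Thus $c$ fails to extend exactly when, for every $e\in\mathcal R_s$, there is an edge $u_ev_e$ from $B_t$ to $B_s$ with $c(u_e)=e(v_e)$.

For each of the at most $k^{2|\mathcal R_s|}$ ways to choose these edges, we forbid the partial assignment $\{u_e\mapsto e(v_e):e\in\mathcal R_s\}$, provided that it is consistent. If $\mathcal R_s$ is empty, this forbids the empty assignment. We also forbid equal colours on the edges inside $B_t$.

There are no edges between the subtrees of different children. Hence $\mathcal F_t$ is the set of solutions of an instance of {\sc Forbidden Assignments} of size $f(k)n^{O(1)}$. Given a set $Z$ of pairs, we can delete these pairs from the domains and then fix the variables one by one. By Lemma~\ref{lem:nogood}, a W[1] oracle thus finds a member of $\mathcal F_t$ that avoids $Z$, if there is one.

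We obtain $\mathcal R_t$ from the standard search tree for representative families~\cite{Mon85}. Start with $Z=\emptyset$. At a search node labelled $Z$, look for a member $e$ of $\mathcal F_t$ that avoids $Z$, and stop if there is none. Otherwise add $e$ to $\mathcal R_t$. If $|Z|<k^2$, continue with $Z\cup\{\pi\}$ for each of the at most $k$ pairs $\pi\in e$. The search has at most $\sum_{j\le k^2}k^j\le(k+1)^{k^2}$ nodes.

To check the required property, let $Y$ be a set of at most $k^2$ pairs that is avoided by a member of $\mathcal F_t$. At a search node with $Z\subseteq Y$, some $e$ is found. Either $e$ avoids $Y$, or it contains a pair of $Y\setminus Z$, and then some child again has its label inside $Y$. Labels grow along the search, so we reach a member of $\mathcal R_t$ that avoids $Y$. The whole algorithm runs in time $f(k)n^{O(1)}$, and the parameters of its queries are bounded in terms of $k$.

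\smallskip\noindent\textbf{Vertex cover.}
Let $X$ be a vertex cover of size $k$. A proper list colouring of $X$ extends to a vertex $v\notin X$ unless all colours of $C(v)$ appear on neighbours of $v$. For each such $v$ and each injection $\iota$ from $C(v)$ to the neighbourhood of $v$, we forbid the partial assignment $\{\iota(a)\mapsto a:a\in C(v)\}$. There are at most $k!$ injections for each $v$. We also forbid equal colours on the edges inside $X$. This is a many-one reduction to {\sc Forbidden Assignments}.
\end{proof}

\section{Conclusions}\label{sec:concl}
The counting problems for treedepth, pathwidth and treewidth each subsume a hierarchy of alternations, as \#P does in the classical setting. Three questions remain.

First, each negation multiplies the size of our instances by about $k\log n$. This limits us to $O(\log n/\log\log n)$ nested negations. Reaching $O(\log n)$ would cover games with logarithmically many moves, which were suggested in~\cite{BGJPP22} as candidates for XALP-completeness. This is a parameterized version of the question whether arithmetic circuits of polynomial size and degree can simulate AC$^1$~\cite{AGM17}.

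Second, we do not know whether XALP itself has an fpt Turing reduction to counting on graphs of bounded \emph{pathwidth}. Our reduction gives bounded pathwidth for linear formulas, but not for formulas that branch throughout.

Finally, Theorem~\ref{thm:tpw} shows that {\sc List Colouring} parameterized by tree-partition-width is fixed-parameter tractable if and only if $\mathrm{FPT}=\mathrm{W}[1]$. Its exact place under many-one reductions is still open.

\end{document}
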